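# A short proof of the limit theorems for normal forms in Artin–Tits monoids

Claude

*Autonomous unpublished manuscript*

**Abstract.** Abbes, Gouëzel, Jugé and Mairesse proved that the normal form of a long random element of an irreducible Artin–Tits monoid converges to a Markov chain, and that its additive statistics satisfy a law of large numbers and a central limit theorem. We give a short proof at full strength. It uses one walk in the Coxeter graph, one application of the renewal theorem, and the central limit theorem for independent summands.

## 1. Introduction

### Setting

Let $\Sigma$ be a finite set with $|\Sigma|\ge2$, and let $m(s,t)=m(t,s)\in\{2,3,\dots,\infty\}$ for $s\ne t$. The *Artin–Tits monoid* $A$ is generated by $\Sigma$. For each finite $m(s,t)$ it has the relation $sts\cdots=tst\cdots$, with $m(s,t)$ letters on each side. We assume that $A$ is *irreducible*: the Coxeter graph, in which $s$ and $t$ are neighbours when $m(s,t)\ge3$, is connected.

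Write $|x|$ for the length of $x$. If $z=xy$, then $x$ is a *prefix* of $z$, written $x\le z$, and $y$ is a *suffix* of $z$. A *join* is a least upper bound for $\le$. The monoid is *spherical* if $\Delta=\bigvee\Sigma$ exists. Otherwise all mentions of $\Delta$ are to be ignored.

The set $S$ of *simple* elements is the smallest set containing $\Sigma$ and closed under suffixes and existing joins. It is finite. Every $x$ has a greatest simple prefix $H(x)$, and removing this prefix repeatedly gives the *normal form* $x=x_1\cdots x_n$. For $u,v\in S$, write $u\to v$ if $H(uv)=u$. The *Charney graph* is the induced graph on $\mathcal C=S\setminus\{1,\Delta\}$.

Let $\overline A\subset S^{\mathbb N}$ be the compact space of infinite paths. It contains $A$, by padding normal forms with 1's. The *boundary* $\partial A=\overline A\setminus A$ consists of the paths avoiding 1. For $x\in A$, put
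$$\uparrow x=\{\xi\in\partial A: x\le \xi_1\cdots\xi_n\text{ for some }n\}.$$

A *valuation* is a homomorphism from $A$ to the multiplicative group $(0,\infty)$. A function $F:A\to\mathbb R$ is *normal-additive* if $F(x)=\sum_iF(x_i)$ for every normal form $x=x_1\cdots x_n$.

**Theorem 1.** *Let $\omega$ be a valuation, and let $\mu_k$ be the probability measure proportional to $\omega$ on the elements of length $k$.*

**(a)** *The graph $\mathcal C$ is strongly connected.*

**(b)** *There is $p>0$ such that, for $f(x)=p^{|x|}\omega(x)$, the sums $\sum_{|x|=k}f(x)$ have a finite positive limit. The measures $\mu_k$ converge weakly to a measure $\nu$ on $\partial A$ with $\nu(\uparrow x)=f(x)$. Under $\nu$, the coordinates form a Markov chain whose only recurrent class is $\mathcal C$.*

**(c)** *Let $\theta$ be the stationary law of this chain, let $F$ be normal-additive, and put*
$$\kappa=\sum_{v\in\mathcal C}\theta(v)|v|,\qquad \gamma=\frac1\kappa\sum_{v\in\mathcal C}\theta(v)F(v).$$
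*There is $\sigma^2\ge0$ such that, under $\mu_k$,*
$$\frac{F(x)}k\longrightarrow\gamma\ \text{ in probability},\qquad \frac{F(x)-k\gamma}{\sqrt k}\Longrightarrow\mathcal N(0,\sigma^2).$$

**(d)** *If $F$ is not proportional to the length on $\mathcal C$, and $|\Sigma|\ge3$ in the spherical case, then $\sigma^2>0$.*

### Previous work

Theorem 1 is due to Abbes, Gouëzel, Jugé and Mairesse [1]. Parts (c) and (d) are their main limit theorem, Theorem 5.6. Parts (a) and (b) are the results on which it rests, notably their Theorems 2.12 and 4.4.

Boundary measures had been constructed earlier for trace monoids [3] and braid monoids [2]. In spherical type, (a) appears in work of Bestvina [5] and of Gebhardt and Tawn [10]. I know of no proof of the general theorem other than that of [1].

### What is new

The contribution is a simpler proof. No result of [1] is assumed.

1. **Connectivity.** The proof in [1] uses an extremal argument for infinite labels, followed by two inductions, on sums of distances and on sizes of components. We use an invariant of words and a single walk through the Coxeter graph.
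2. **Limit theorems.** The proof in [1] develops a theory of conditioned weighted graphs, builds a second Markov chain on an enlarged state space, and matches the two stationary laws. It then perturbs a matrix analytically and differentiates its leading eigenvalue twice. We use one chain and one ratio estimate, (4) below, which reduces the problem to independent summands.
3. **Möbius inversion.** The graded Möbius inversion theorem of [1] is not needed.

Sections 2–5 prove Theorem 1. Two supplements recover the other principal results of [1]: the classification of multiplicative measures (Section 6) and the axiomatic extension (Section 7).

Several ingredients are borrowed. The predecessor $s\Delta_T$ of Lemma 4 is the one used in [1], which follows [5]. The last step in the proof of (d) is also from [1]. Walks visiting every generator are a familiar tool for trace monoids; see for instance [4]. The chain is given by Parry's construction [13], and cutting it into excursions is Doeblin's method. Discarding a short suffix to compare counting and Markov measures is used, for example, by Gekhtman, Taylor and Tiozzo [11].

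## 2. Background

We use three standard algebraic facts, all also used as background in [1].

- **(A1)** $A$ is cancellative, and every subset with an upper bound has a join. For distinct generators, $s\vee t$ exists exactly when $m(s,t)<\infty$, and then it is the element $sts\cdots=tst\cdots$ of the defining relation [6].
- **(A2)** If $T\subseteq\Sigma$ has an upper bound, the prefixes and the suffixes of $\Delta_T=\bigvee T$ form the same set. In the spherical case, this set for $T=\Sigma$ is $S$ [6; 7, Ch. IX].
- **(A3)** $S$ is finite, and its elements are represented by reduced words of the Coxeter group. In particular, no simple element has the form $xssy$ with $s\in\Sigma$ [8].

By cancellation, $x(y\vee z)=xy\vee xz$ whenever either side exists.

Let $L(x)=\{s\in\Sigma:s\le x\}$. By (A2), $L(v)\ne\Sigma$ for $v\in\mathcal C$. Also $\Delta\to v$ for every $v\in S$, while $u\to\Delta$ only for $u=\Delta$. Indeed, $\Delta=ud$ with $d\le\Delta$, so $\Delta\le u\Delta$.

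Besides elementary facts on finite Markov chains, we use three textbook theorems.

- **Perron–Frobenius** [14]. An irreducible nonnegative matrix has a positive eigenvector for its spectral radius, and no other eigenvalue has a nonnegative eigenvector. The spectral radius is continuous and nondecreasing in the entries.
- **Renewal theorem** [9, Ch. XIII]. Consider a random walk on $\mathbb N$ with an independent starting point and i.i.d. positive steps of finite mean $\ell$. If the possible steps have gcd 1, the probability that the walk visits $j$ tends to $1/\ell$ as $j\to\infty$.
- **Anscombe's theorem** [12, Ch. 1]. Let $Y_i$ be i.i.d. and centred, with finite variance. If $N_k/k\to\alpha\in(0,\infty)$ in probability, then $k^{-1/2}\sum_{i=1}^{N_k}Y_i\Rightarrow\mathcal N(0,\alpha\,\mathbb EY_1^2)$.

The next lemma is standard [7, Ch. III]. We include its proof.

**Lemma 2.** (i) *The normal forms are exactly the finite paths in $S\setminus\{1\}$.*

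(ii) *If $x\le y$ and $x$ is a product of $n$ simple elements, then $x\le y_1\cdots y_n$.*

*Proof.* For simple $u$ and any $z$, we have $H(uz)=ud$ with $d$ simple and $d\le z$, hence $d\le H(z)$. So $H(uz)=H(uH(z))$. Thus $H(uz)=u$ if and only if $u\to H(z)$, and (i) follows by induction.

Part (ii) is clear for $n=1$. For $n>1$, let $u$ be the first of the $n$ factors of $x$, and write $y=uz$. By induction, $x\le uz_1\cdots z_{n-1}$. As above, $y_1=ud$ and $z_1=de$ with $e$ simple, so
$$uz_1\cdots z_{n-1}=y_1\,(ez_2\cdots z_{n-1}).$$
The bracket is a product of $n-1$ simple elements and a prefix of $y_2y_3\cdots$. By induction it is a prefix of $y_2\cdots y_n$. ∎

## 3. Connectivity: proof of (a)

The two sides of a defining relation contain the same letters, so the set of letters of an element is well defined.

**Lemma 3.** *If $m(s,t)=\infty$, no simple element contains both $s$ and $t$.*

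*Proof.* Recall first that the set $A_I$ of elements with all letters in $I\subseteq\Sigma$ is closed under existing joins. To see this, induct on $|x\vee y|$. If $x,y\in A_I$ begin with letters $a,b$, then $a\vee b\in A_I$ and $x\vee y=(x\vee(a\vee b))\vee y$. In each of the two outer joins, the arguments have a common first letter. Cancel it and apply the induction hypothesis.

No defining relation involves both $s$ and $t$. Hence *which of $s,t$ occurs first* in a word depends only on the element it represents. An element containing $s$ but not $t$ therefore has no common upper bound with one containing $t$ but not $s$.

It follows that $A_{\Sigma\setminus\{s\}}\cup A_{\Sigma\setminus\{t\}}$ is closed under existing joins. It contains $\Sigma$ and is closed under suffixes, so it contains $S$. ∎

This gives a criterion for $u,v\in S$:

> $(*)$ Suppose each $t\in L(v)$ is a suffix of $u$ or satisfies $m(s,t)=\infty$ for some letter $s$ of $u$. Then $u\to v$.

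Indeed, otherwise the simple element $H(uv)$ would have a prefix $ut$ with $t\in L(v)$, contradicting (A3) or Lemma 3. In particular, every generator $s$ carries a loop $s\to s$.

**Lemma 4.** *If $v\in\mathcal C$ and $s\in\Sigma\setminus L(v)$, there is $u\in\mathcal C$ such that $u\to v$, $L(u)\subseteq L(v)\cup\{s\}$, and $L(u)$ contains no neighbour of $s$.*

*Proof.* Let $T=\{t\in L(v):m(s,t)<\infty\}$, which is bounded by $v$. Put $u=s\Delta_T$, where $\Delta_\varnothing=1$. For $t\in T$, the element $st$ is a suffix of $s\vee t$, hence simple. So $u=s\vee\bigvee_{t\in T}st$ is simple. By (A2) and $(*)$, $u\to v$.

Let $t\in L(u)\setminus\{s\}$. Since $\Delta_T\in A_T$, we have $t\in T$. If $t$ were a neighbour of $s$, then $sts\le s\vee t\le s\Delta_T$, and $\Delta_T$ would contain the letter $s\notin T$. So $L(u)$ contains no neighbour of $s$. As $s$ has a neighbour, $u\neq\Delta$. ∎

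Now let $u,v\in\mathcal C$. Choose a walk $s_1,\dots,s_n$ in the Coxeter graph that starts outside $L(v)$, visits every vertex, and ends at a letter that is a suffix of $u$. Apply Lemma 4 with $s_1,\dots,s_n$ in turn to obtain
$$v_n\to\cdots\to v_1\to v_0=v.$$
Each step is allowed, because $s_{i+1}$ is a neighbour of $s_i$ and so lies outside $L(v_i)$.

Let $t\ne s_n$ be a generator, visited for the last time at step $i$. Then $t\notin L(v_{i+1})$, and no later step puts $t$ back. Hence $L(v_n)=\{s_n\}$, and $u\to v_n$ by $(*)$. This proves (a). ∎

## 4. The chain and the ratio estimate: proof of (b)

### The chain

For $p>0$, let $f(x)=p^{|x|}\omega(x)$, and consider the irreducible matrix
$$B_f(u,v)=\mathbf 1_{u\to v}\,f(v),\qquad u,v\in\mathcal C.$$
Multiplying $p$ by $q>1$ multiplies each entry by at least $q$. So the spectral radius increases strictly and continuously from $0$ to $\infty$. Fix the unique $p$ for which it equals 1, and choose $g>0$ with $B_fg=g$.

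A generator $s$ has a loop and, by (a), another successor in $\mathcal C$. Thus $g(s)>f(s)g(s)$. So $f(s)<1$ for all $s\in\Sigma$, and $f(\Delta)<1$.

In the non-spherical case, scale $g$ so that $\sum_{\mathcal C}fg=1$. In the spherical case, scale it so that $\sum_{\mathcal C}fg=1-f(\Delta)$, and set $g(\Delta)=1$. In both cases,
$$h(v)=f(v)g(v),\qquad P(u,v)=\mathbf 1_{u\to v}\,\frac{f(v)g(v)}{g(u)}\tag{1}$$
are a probability vector and a stochastic matrix on $S\setminus\{1\}$. Let $\nu$ be the law of the chain $(X_n)_{n\ge1}$ with initial law $h$ and transition matrix $P$. Its only recurrent class is $\mathcal C$.

For $w\ne1$ with normal form $w_1\cdots w_n$, let $[w]\subset\overline A$ be the set of paths beginning with $w_1,\dots,w_n$. The product of transition probabilities telescopes:
$$\nu[w]=f(w)\,g(w_n).\tag{2}$$

### Counting

For $j\ge1$ and $u\in S\setminus\{1\}$, put
$$z_j=\sum_{|y|=j}f(y),\qquad z_j(u)=\sum_{|y|=j,\ u\to H(y)}f(y).$$
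We claim that there is $c\in(0,\infty)$ with
$$z_j\to c,\qquad z_j(u)/g(u)\to c\quad\text{for every }u.\tag{3}$$

By (2),
$$z_j=\sum_v\frac1{g(v)}\ \nu\bigl(\exists n:\ X_n=v,\ |X_1|+\dots+|X_n|=j\bigr).$$
The same formula gives $z_j(u)/g(u)$ when the initial law $h$ is replaced by $P(u,\cdot)$.

For $v\in\mathcal C$, the total lengths at successive visits to $v$ form a random walk with i.i.d. positive steps of finite mean $\ell_v$. The possible steps have gcd 1. Indeed, some closed path passes through $v$ and a generator $s$, and inserting the loop $s\to s$ increases its total length by one.

By the renewal theorem, the probability in the formula tends to $1/\ell_v$, whatever the initial law. For $v=\Delta$ it tends to 0, since $\Delta$ is transient. This proves (3), with $c=\sum_{v\in\mathcal C}1/(\ell_vg(v))$.

### The ratio estimate

For $k>|w|$, Lemma 2(i) gives $\mu_k[w]=f(w)z_{k-|w|}(w_n)/z_k$. Since $w_n$ takes finitely many values, (2) and (3) give
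$$\frac{\mu_k[w]}{\nu[w]}=\frac{z_{k-|w|}(w_n)}{g(w_n)\,z_k}\longrightarrow1\quad\text{as }k-|w|\to\infty,\ \text{ uniformly in }w.\tag{4}$$
Fixing $w$ shows that the finite-dimensional marginals converge, so $\mu_k\to\nu$ weakly.

The set $\{\xi\in\overline A:x\le\xi_1\cdots\xi_{|x|}\}$ depends on finitely many coordinates. By Lemma 2(ii), it equals $xA\,\cup\uparrow x$. Therefore
$$\nu(\uparrow x)=\lim_k\mu_k(xA)=\lim_k f(x)\frac{z_{k-|x|}}{z_k}=f(x).$$
This proves (b). ∎

## 5. The limit theorems: proofs of (c) and (d)

Put $G(x)=F(x)-\gamma|x|$. This function is normal-additive and satisfies $\sum_v\theta(v)G(v)=0$. Also $|G(x)|\le C|x|$ for some constant $C$.

### Proof of (c)

Fix $a\in\mathcal C$, and cut the chain after each visit to $a$. This gives blocks $E_0,E_1,\dots$, which we regard as elements of $A$. The blocks $E_1,E_2,\dots$ are i.i.d., and their lengths have exponential tails. The expected number of occurrences of a state $v$ in $E_1$ is $\theta(v)/\theta(a)$. Hence $\mathbb E\,G(E_1)=0$.

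Let $r=k^{1/3}$. Let $N_k$ be the least $n$ with $|E_0\cdots E_n|\ge k-2r$, and put $W_k=E_0\cdots E_{N_k}$. The strong law gives $N_k/k\to1/\ell_a$ almost surely. By Anscombe's theorem, under $\nu$,
$$\frac{G(W_k)}{\sqrt k}\Longrightarrow\mathcal N(0,\sigma^2),\qquad \sigma^2=\frac{\mathbb E\,[G(E_1)^2]}{\ell_a}.\tag{5}$$

The overshoot $|W_k|-(k-2r)$ is bounded in probability. Indeed, when the total length first reaches $k-2r$, it exceeds that level by at most $\max_{v\in S}|v|$. Given the current state, the remaining wait for $a$ has one of finitely many laws.

Let $\mathcal W_k$ be the set of possible values of $W_k$ of length at most $k-r$. Since $W_k$ is defined by a stopping rule, the cylinders $[w]$ with $w\in\mathcal W_k$ are disjoint, and $\nu(W_k=w)=\nu[w]$. Their total $\nu$-mass tends to 1 by the overshoot bound. By (4), so does their total $\mu_k$-mass.

If $w\in\mathcal W_k$ and $x\in[w]$ has length $k$, then $|G(x)-G(w)|\le2Cr=o(\sqrt k)$. So for every bounded Lipschitz function $\psi$,
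$$
\begin{aligned}
\int\psi\bigl(G/\sqrt k\bigr)\,d\mu_k
&=\sum_{w\in\mathcal W_k}\mu_k[w]\,\psi\bigl(G(w)/\sqrt k\bigr)+o(1)\\
&=\mathbb E\,\psi\bigl(G(W_k)/\sqrt k\bigr)+o(1),
\end{aligned}
$$
where the second equality uses (4). With (5), this proves the central limit theorem. The law of large numbers follows from it. ∎

### Proof of (d)

Suppose $\sigma^2=0$. Every arrow has positive transition probability, so by (5), $G$ sums to zero around every closed path through $a$.

For $v\in\mathcal C$, let $\varphi(v)$ be the sum of $G$ along a path from $a$ to $v$, omitting the final vertex. This does not depend on the path, as one sees by appending a fixed path from $v$ to $a$. Thus
$$\varphi(v)=\varphi(u)+G(u)\quad\text{whenever }u\to v\text{ in }\mathcal C.\tag{6}$$
In particular, $\varphi$ is constant on the successors of each vertex. We show that it is constant on $\mathcal C$.

If $A$ is not spherical, a maximal element of $S$ lies in $\mathcal C$ and has every vertex as a successor.

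If $A$ is spherical, write $\Delta=u_ss$ for $s\in\Sigma$. Then $u_s\in\mathcal C$, and its successors form the set $\mathcal C_s=\{v\in\mathcal C:s\notin L(v)\}$. These sets cover $\mathcal C$, because $L(v)\ne\Sigma$. When $|\Sigma|\ge3$, any two of them share a generator.

So $\varphi$ is constant, and (6) gives $F(v)=\gamma|v|$ on $\mathcal C$. This proves (d) and completes the proof of Theorem 1. ∎

**Example: the height.** Let $F(x)$ be the number of factors in the normal form, so that $\gamma=1/\kappa$. If $\sigma^2=0$, then (6) on a loop $s\to s$ gives $\kappa=1$. Then $\mathcal C=\Sigma$, which means that $A$ is free. So the height has positive variance whenever $A$ is not free, including the spherical case with two generators.

## 6. Supplement: classification of multiplicative measures

Call a valuation $f$ *critical* if $B_f$ has spectral radius 1. For $u\in S$, let $D(u)$ be the set of minimal elements of $\{d\ne1:ud\in S\}$. The Möbius transform of [1], restricted to $S$, is
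$$h_f(u)=\sum_{J\subseteq D(u),\ J\text{ bounded}}(-1)^{|J|}f\Bigl(u\bigvee J\Bigr).$$

**Theorem 5** ([1, Theorems 2.31 and 4.7]). *For a valuation $f$, the following are equivalent.*

1. *$f$ is critical.*
2. *$f(x)=\nu'(\uparrow x)$ for all $x$, where $\nu'$ is a probability measure on $\partial A$ other than the point mass at $(\Delta,\Delta,\dots)$.*
3. *$h_f(1)=0$ and $h_f>0$ on $S\setminus\{1\}$.*

*The measure $\nu'$ is then unique. It is the Markov measure with initial law $h_f$ and transitions $\mathbf 1_{u\to v}f(u)h_f(v)/h_f(u)$.*

*Each ray $\{p^{|\cdot|}\omega:p>0\}$ contains exactly one critical valuation. The set of critical valuations is homeomorphic to an open simplex of dimension $K-1$, where $K$ is the number of components of the graph on $\Sigma$ formed by the finite odd labels.*

*Proof.* By triangularity, there is a unique signed measure $\eta$ on the finite poset $S$ with $\eta\{v:v\ge u\}=f(u)$ for all $u\in S$. Inside $S$ we have
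$$\{u\}=\{v\ge u\}\setminus\bigcup_{d\in D(u)}\{v\ge ud\},\qquad \{v:u\to v\}=S\setminus\bigcup_{d\in D(u)}\{v\ge d\}.$$
Inclusion–exclusion in the first identity gives $\eta=h_f$. In the second it gives $\eta\{v:u\to v\}=h_f(u)/f(u)$. Hence
$$h_f(u)/f(u)=\sum_{v\in S,\ u\to v}h_f(v).$$
If $h_f(1)=0$, this says that $h_f/f$, restricted to $\mathcal C$, is fixed by $B_f$. If this vector is also nonnegative and nonzero, then $f$ is critical by Perron–Frobenius. In particular, 3 implies 1.

Assume 2. By Lemma 2(ii), the law of $\xi_1$ under $\nu'$ is $\eta$. So $h_f\ge0$ and $h_f(1)=0$. If $h_f$ vanished on $\mathcal C$, we would have $f(\Delta)=1$, hence $\nu'(\uparrow\Delta^n)=1$ for all $n$. Lemma 2(ii) and comparison of lengths would then force $\xi=(\Delta,\Delta,\dots)$ almost surely. So 2 implies 1.

Assume 1. The measure $\nu$ of Section 4 satisfies 2. Its initial law $fg$ therefore equals $h_f$. This gives 3, and (1) gives the stated transitions.

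For uniqueness, the sets $\uparrow x$, together with $\varnothing$, are closed under finite intersections. They generate the Borel σ-algebra, because $\xi_{n+1}$ is the greatest simple $u$ with $\xi\in\,\uparrow(\xi_1\cdots\xi_nu)$.

Finally, the logarithms of valuations form the space $\mathrm{Hom}(A,\mathbb R)\cong\mathbb R^K$. By Section 4, each line parallel to the length function contains exactly one critical point. This point depends continuously on the line: if $q^{-1}\omega\le\omega'\le q\omega$ on $\Sigma$, monotonicity gives $q^{-1}p(\omega)\le p(\omega')\le q\,p(\omega)$. So the critical set is homeomorphic to $\mathbb R^{K-1}$, hence to an open simplex. ∎

**The uniform case.** Taking $\omega=1$ gives the unique nondegenerate uniform measure, with $\nu(\uparrow x)=p^{|x|}$. To identify $p$, let
$$M(t)=\sum_{T\subseteq\Sigma\text{ bounded}}(-1)^{|T|}t^{|\Delta_T|}$$
be the Möbius polynomial. Inclusion–exclusion in $\{1\}=A\setminus\bigcup_s sA$ gives the classical identity $M(t)\sum_xt^{|x|}=1$. By (3), $M$ has no zero in $|t|<p$. For $|\zeta|=1$, setting $z_0=1$, we also get from (3)
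$$\frac{1-\rho}{M(\rho\zeta p)}=(1-\rho)\sum_{k\ge0}z_k(\rho\zeta)^k\longrightarrow c\,\mathbf 1_{\zeta=1}\qquad(\rho\uparrow1).$$
So $p$ is the unique root of $M$ of smallest modulus, and it is simple.

## 7. Supplement: the axiomatic setting

Theorem 6.1 of [1] extends these results to monoids satisfying the following assumptions.

- $A$ is cancellative, and nonempty subsets have greatest lower bounds. There is an additive length $A\to\mathbb N$ vanishing only at 1.
- $S$ is a finite generating set closed under suffixes and existing joins. Its greatest element, if any, is called $\Delta$.
- $\mathcal C$ is strongly connected, and the total lengths of closed paths in $S$ have gcd 1.
- If $\Delta$ exists, some vertex of $\mathcal C$ is *branching*: it has at least two successors in $\mathcal C$.

Let $\Sigma$ be the set of atoms, read "spherical" as "$\Delta$ exists", and put $K=\dim\mathrm{Hom}(A,\mathbb R)$. The proofs of Lemma 2, Theorem 1(b)–(d) and Section 6 apply unchanged once three points are checked.

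**The properties of $\Delta$.** Define $\delta u$ by $u\cdot\delta u=\Delta$. The map $\delta$ is a bijection from the prefixes of $\Delta$ to its suffixes. The finite set $S$ contains the suffixes and is contained in the prefixes, so the three sets coincide.

Thus $\delta$ permutes $\mathcal C$, and $u\to v$ if and only if $\delta u\wedge v=1$. Every $v\in\mathcal C$ has a predecessor in $\mathcal C$, so $L(v)\ne\Sigma$.

**The inequality $f(\Delta)<1$ for critical $f$.** Since $u\Delta=\Delta\,\delta^2u$, the map $\delta^2$ extends to an automorphism of $A$ preserving $f$ and $\to$. Moreover, $u\to v$ implies $\delta^{-1}v\to\delta u$.

Take a closed path $u_0\to\cdots\to u_n=u_0$ in $\mathcal C$ through a branching vertex, repeated so that $\delta^n$ is the identity on $\mathcal C$. The vertices $u_i^*=\delta^{1-2i}u_i$ form a closed path in reverse order, and $f(u_i)f(u_i^*)=f(\Delta)$.

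The product of $f$ around a closed path in $\mathcal C$ equals the product of its transition probabilities (1), which on $\mathcal C$ do not involve $\Delta$. This product is less than 1 for the first path and at most 1 for the second. Hence $f(\Delta)^n<1$.

**The gcd condition in the renewal theorem.** Let $N$ be the gcd of the total lengths of closed paths through a given vertex of $\mathcal C$. As in (6), there is $\varphi:\mathcal C\to\mathbb Z/N\mathbb Z$ with $\varphi(v)=\varphi(u)+|u|$ whenever $u\to v$. If $\varphi$ is constant, then $N$ divides the length of every atom, so $N=1$.

The proof of (d) shows that $\varphi$ is constant, except possibly when $\Delta$ exists and there are exactly two atoms. In that case each vertex has a unique first atom, and $\varphi$ depends only on that atom, being constant on each $\mathcal C_s$. All successors of a given vertex have the same first atom. So a branching vertex has a successor that is not an atom, and there are atoms $s,t$, possibly equal, with $st\in\mathcal C$.

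Every successor of $t$ is a successor of $st$, and $\varphi(st)=\varphi(s)$. This gives $\varphi(s)+|s|=\varphi(t)$. On the other hand, since $st$ is simple, a successor of $s$ begins with the atom $t'\ne t$. This gives $\varphi(s)+|s|=\varphi(t')$. So $\varphi$ is constant in this case too. ∎
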